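\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Closed geodesics on leaves]{Closed geodesics on the leaves of analytic Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Lyusternik and Fet to the leaves of a real-analytic Riemannian foliation of a closed manifold: for any analytic metric, every non-contractible leaf carries a closed geodesic. The leaf need not be compact, and nothing is assumed about its curvature, its ends or its isometries. If the leaf has no holonomy, then every sufficiently large ball contains a closed geodesic of bounded length. This applies in particular to all analytic quasi-periodic metrics on the product of $\R^N$ with a closed manifold of positive dimension.
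\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the periodic problem
\begin{equation}\label{geo}
\nabla_{\dot\gamma}\dot\gamma=0,\qquad \gamma:\R/\Z\to L\ \text{ non-constant},
\end{equation}
where $L$ is a leaf of a foliation $\F$ of a closed Riemannian manifold $(M,g)$ and carries the induced metric. Such a leaf is complete and has bounded geometry, but in general it is not compact.

Lyusternik and Fet \cite{LF} solved \eqref{geo} on every closed manifold. On a non-compact manifold their argument breaks down, because loops may escape to infinity while they are being shortened. Thorbergsson \cite{Th} prevented this by convexity or curvature conditions, and Bangert \cite{Ba} treated surfaces of finite area. Benci and Giannoni \cite{BG} assumed that the curvature is asymptotically non-positive and that the loop space has homology in high degree. Asselle and Mazzucchelli \cite{AM} obtained multiplicity results when there are no close conjugate points at infinity, and Dey \cite{De} considered manifolds containing a bounded concave open set. Asymptotically product metrics on cylinders such as $\R\times S^n$ were studied by Tanaka \cite{Ta} and Secchi \cite{Se}.

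When the geometry repeats itself, no simpler behaviour at infinity is available. The result closest to ours is due to Lange and Zwickler \cite{LZ}: a non-contractible manifold with a cocompact group of isometries has a closed geodesic. There an escaping loop can be brought back by an isometry. A leaf usually has no isometries, and the compactness of $M$ only yields a limit in some leaf of $\overline L$. Likewise, the closed Reeb orbits found by del Pino and Presas \cite{DP} for contact foliations lie in the closure of a given leaf, and these authors show that the leaf itself may have none. A related difficulty arises for almost periodic Lagrangian systems, where Serra, Tarallo and Terracini \cite{STT} overcame it in the case of one non-compact variable.

Our aim is to solve \eqref{geo} in the leaf itself. We make two assumptions.
\begin{enumerate}
\item[(A1)] The closed manifold $M$, the foliation $\F$ and the metric $g$ are real-analytic.
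\item[(A2)] $\F$ is Riemannian: its normal bundle has a real-analytic metric which is invariant under holonomy.
\end{enumerate}
No relation is required between $g$ and the metric in (A2).

To describe the lengths of the solutions we need the usual min-max values. For $k\geq1$ let $D^{k-1}$ be the closed unit ball of $\R^{k-1}$. A continuous map $f:S^k\to L$ is the same thing as a continuous family of loops
$$
f_z(t)=f\big(z,\sqrt{1-|z|^2}\,e^{2\pi it}\big),\qquad z\in D^{k-1},
$$
which are constant for $|z|=1$. We call $f$ \emph{admissible} if every $f_z$ is piecewise smooth, and we set
$$
\En(f)=\sup_{z}\int_0^1|\dot f_z|^2\,dt .
$$
The \emph{width} $w(\alpha)$ of a free homotopy class $\alpha$ of maps $S^k\to L$ is the infimum of $\En(f)^{1/2}$ over the admissible $f\in\alpha$.

\begin{theorem}\label{th1}
Under (A1) and (A2), every non-contractible leaf $L$ of $\F$ carries a closed geodesic. More precisely, for every non-trivial free homotopy class $\alpha$ of maps $S^k\to L$, $k\geq1$, and every $\e>0$, there is a closed geodesic in $L$ whose length differs from $w(\alpha)$ by at most $\e$.
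\end{theorem}

\begin{theorem}\label{th2}
In the situation of Theorem \ref{th1}, suppose that $k\geq2$, or that $k=1$ and the loops in $\alpha$ have trivial holonomy. Then there is $R_0>0$ such that every ball of radius $R_0$ in $L$ contains a closed geodesic whose length differs from $w(\alpha)$ by at most $\e$. In particular, if $L$ is not compact, it carries infinitely many pairwise disjoint closed geodesics.
\end{theorem}

The following special case appears to be new already.

\begin{corollary}\label{cor}
Let $Q$ be a closed connected analytic manifold of positive dimension, and let $G(\theta,y)$ be a scalar product on $\R^N\oplus T_yQ$ which depends analytically on $(\theta,y)\in\T^d\times Q$, where $\T^d=\R^d/\Z^d$. For every linear map $A:\R^N\to\R^d$ and every $\theta\in\T^d$, the metric $G(\theta+Ax,y)$ on $\R^N\times Q$ has infinitely many pairwise disjoint closed geodesics of bounded length.
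\end{corollary}

To deduce it, replace $Ax$ by $(Ax,x,\sqrt2\,x)$, so that $\R^N$ is mapped injectively into the torus. Then $\R^N\times Q$ is a non-contractible leaf of a foliation without holonomy and with a flat transverse metric, and Theorem \ref{th2} applies.

Three examples explain the form of the statements. First, Theorem \ref{th1} is false without (A2). On $(\R/2\pi\Z)^3$ consider the foliation $dy=\sin y\,dx$ and the metric
$$
dx^2+(dy-\sin y\,dx)^2+(2-\cos y)^2dz^2 .
$$
Each leaf in $\{0<y<\pi\}$ is a cylinder with metric $dt^2+\phi(t)^2dz^2$, where $\phi(t)=2+\tanh t$. Along a geodesic $\phi^2\dot z$ is constant and $\ddot t=\phi\phi'\dot z^2$. Hence $t$ is either strictly convex, or affine and non-constant, and the geodesic does not close up. Second, the width need not be attained. On the same cylinder take $\phi(t)=3-\cos(t+\theta)-\cos\sqrt2\,t$, with $\theta$ chosen so that $\phi>1$ everywhere. The generating class has width $2\pi$, and all its loops are longer. Third, the holonomy condition in Theorem \ref{th2} is needed. Embed the fundamental group $\Gamma$ of a closed orientable hyperbolic surface in $SO(3)$ (see \cite{BGSS}), and foliate $(\mathbb H^2\times S^2)/\Gamma$ by the images of $\mathbb H^2\times\{y\}$. Some of these leaves are hyperbolic cylinders, and such a cylinder has only one prime closed geodesic.

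The proof begins with the reduction to geodesic polygons. We then cover $L$ by plaques and lower the energy in such a way that the base point of a polygon can leave its plaque only near finitely many exceptional levels. These are the critical values of the energy when the base point is constrained to boundaries of plaques. Deforming tangentially to a boundary at the other levels is a known device. It underlies stratified Morse theory \cite{GM}, and a max-min version for a single region is used in \cite[Section 3]{BDP}. A polygon which travels far must then produce a long chain of adjacent plaques with strictly decreasing exceptional levels. The heart of the paper is the fact that the length of such chains is bounded. We prove it by combining Birkhoff's recurrence theorem with the definability of Hausdorff limits of subanalytic sets \cite{MS,LS}. This step depends on analyticity, and we do not settle the corresponding question for $C^\infty$ data.

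Section 2 recalls the reduction to polygons. Section 3 contains the deformation and the proofs of both theorems. The facts on subanalytic sets, including the lemma which bounds the chains, are in Appendix A.

\section{The reduced functional}

We replace the energy of loops by a function of finitely many variables, as in \cite[\S16]{Mi}. Only (A1) is used here. The geodesic flows of the leaves form a complete analytic flow on $T\F$, so their exponential maps form an analytic map $\exp:T\F\to M$. Since $M$ is compact, there is $\rho>0$ which is smaller than the injectivity radius of every leaf. Distances and balls in a leaf always refer to its intrinsic distance $d$.

For a leaf $L$ and an integer $m\geq3$ let
$$
\Lambda=\big\{p=(x_0,\dots,x_{m-1})\in L^m\ :\ d(x_l,x_{l+1})<\rho\ \text{ for all } l\in\Z/m\Z\big\},
$$
and define
$$
E(p)=m\sum_{l}d(x_l,x_{l+1})^2,\qquad \pi(p)=x_0 .
$$
We identify $p$ with the loop which runs from $x_l$ to $x_{l+1}$ along the shortest geodesic during $[\frac lm,\frac{l+1}m]$. Its energy is $E(p)$. The function $E$ is smooth and $\pi:\Lambda\to L$ is a submersion. If $b<m\rho^2$ and $K\subset L$ is compact, then $\{E\leq b\}\cap\pi^{-1}(K)$ is compact.

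Write $x_{l+1}=\exp v_l$ with $v_l\in T_{x_l}L$ and $|v_l|<\rho$, and let $u_{l+1}$ be the velocity of $t\mapsto\exp(tv_l)$ at $t=1$. The first variation formula gives
\begin{equation}\label{var}
E=m\sum_l|v_l|^2,\qquad \nabla_{x_l}E=2m(u_l-v_l).
\end{equation}
Thus a critical point $p$ with $E(p)>0$ is a closed geodesic of length $E(p)^{1/2}$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(i)] Every non-trivial class $\alpha$ satisfies $\rho\leq w(\alpha)<\infty$.
\item[(ii)] Let $f$ be admissible with $\En(f)\leq b<m\rho^2$. Then $p_z=(f_z(l/m))_l$ is a continuous family in $\{E\leq b\}$, and the map $S^k\to L$ defined by these polygons is homotopic to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The width is finite because $\alpha$ contains a smooth map. If $\En(f)<\rho^2$, then $f_z$ lies in the ball of radius $\rho$ about $f_z(0)$. Contracting it radially, we deform $f$ into a map which factors through $D^{k-1}$. This proves (i).

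In (ii), the Cauchy--Schwarz inequality shows that $E(p_z)\leq b$ and that each arc $f_z|_{[l/m,(l+1)/m]}$ has length less than $\rho$. This arc and the corresponding side of $p_z$ have the same endpoints. We interpolate linearly between them in normal coordinates at $f_z(l/m)$.
\end{proof}

\section{A min-max argument: proof of Theorems \ref{th1} and \ref{th2}}

Assume (A1) and (A2). Fix a leaf $L$, an integer $m\geq3$ and numbers $0<a<b<m\rho^2$. We shall define an index set $T_L$ and, for $\tau\in T_L$, compact sets $D_\tau\subset\widehat D_\tau\subset L$ and sets of levels $C_\tau\subset[a,b]$ with three properties.
\begin{enumerate}
\item[(P1)] The sets $D_\tau$ cover $L$. There are $\delta,\Delta>0$ such that each $\widehat D_\tau$ has diameter at most $\Delta$ and contains the closed $\delta$-neighbourhood of $D_\tau$.
\item[(P2)] Let $\mathcal N\subset\Lambda$ be a compact set without critical points of $E$, and let $c\in[a,b]$. There is a smooth compactly supported vector field $X_c$ on $\Lambda$ such that $dE(X_c)=-1$ near $\mathcal N\cap\{E=c\}$, and such that the flow of $X_c$ preserves $\pi^{-1}(D_\tau)$ whenever $c\notin C_\tau$.
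\item[(P3)] There is an integer $\ell$ for which no indices $\tau_0,\dots,\tau_\ell\in T_L$ and levels $c_j\in C_{\tau_j}$ satisfy
$$
\widehat D_{\tau_j}\cap\widehat D_{\tau_{j+1}}\neq\emptyset\quad(0\leq j<\ell),\qquad c_0>c_1>\dots>c_\ell .
$$
\end{enumerate}
These properties take the place of the Palais--Smale condition.

\begin{proposition}\label{mm}
Set $R=(\ell+1)\Delta$. Let $\alpha$ be a class with $w(\alpha)^2>a$, and let $f\in\alpha$ be admissible with $\En(f)\leq b$. Then $E$ has a critical point $p$ with $a\leq E(p)\leq b$ and $d(\pi(p),f(S^k))\leq R$.
\end{proposition}

\begin{proof}
Otherwise (P2) applies to the compact set
$$
\mathcal N=\{p\in\Lambda\ :\ a\leq E(p)\leq b,\ d(\pi(p),f(S^k))\leq R\}.
$$
For every $c\in[a,b]$ choose $\e_c>0$ so small that
\begin{equation}\label{eps}
dE(X_c)=-1\ \text{ on }\mathcal N\cap\{|E-c|\leq\e_c\},\qquad 2\e_c\sup|d\pi(X_c)|\leq\delta .
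\end{equation}
By Cousin's covering lemma there are $b=t_0>t_1>\dots>t_r=a$ and tags $c_1,\dots,c_r$ with
$$
c_j\in[t_j,t_{j-1}]\subset[c_j-\e_{c_j},c_j+\e_{c_j}].
$$
After merging consecutive intervals which have the same tag, we have $c_1>\dots>c_r$.

We deform $\Lambda$ in $r$ stages. In stage $j$, a point which is at $p$ when the stage begins follows the flow of $X_{c_j}$ for the time
$$
\min\{(E(p)-t_j)^+,\ t_{j-1}-t_j\}.
$$
This deformation is continuous and fixes $\{E\leq a\}$ pointwise. Let $p_0$ satisfy $E(p_0)\leq b$ and $\pi(p_0)\in f(S^k)$, and let $p_j$ be its position after stage $j$.

\medskip
\noindent\textbf{Step 1.} \textit{The base point stays within distance $R$ of $\pi(p_0)$.}

We choose inductively indices $\sigma_j$ with $\pi(p_j)\in D_{\sigma_j}$, starting from any such $\sigma_0$. By \eqref{eps} the base point moves by at most $\delta$ during stage $j$, so it remains in $\widehat D_{\sigma_{j-1}}$. If $c_j\notin C_{\sigma_{j-1}}$, it even remains in $D_{\sigma_{j-1}}$ by (P2), and we put $\sigma_j=\sigma_{j-1}$. If $c_j\in C_{\sigma_{j-1}}$, we call the stage exceptional and take any $\sigma_j$ with $\pi(p_j)\in D_{\sigma_j}$. In this case $\widehat D_{\sigma_{j-1}}$ and $\widehat D_{\sigma_j}$ both contain $\pi(p_j)$.

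The pairs $(\sigma_{j-1},c_j)$ of the successive exceptional stages form a chain as in (P3). Hence at most $\ell$ stages are exceptional. The base point therefore stays in a union of at most $\ell+1$ sets $\widehat D_\tau$, each of which meets the next one. The claim follows from (P1).

\medskip
\noindent\textbf{Step 2.} \textit{We have $E(p_j)\leq t_j$ for all $j$.}

Suppose that $E(p_{j-1})\leq t_{j-1}$. If $E(p_{j-1})\leq t_j$, the point does not move in stage $j$. Otherwise Step 1 and \eqref{eps} show that $E$ decreases at unit rate as long as its value is in $[t_j,t_{j-1}]$. Hence $E(p_j)=t_j$.

\medskip
Now apply the deformation to the polygons of Lemma \ref{poly}(ii). Constant loops do not move, so we obtain an admissible map $\tilde f\in\alpha$. Step 2 gives $\En(\tilde f)\leq a<w(\alpha)^2$, which is impossible.
\end{proof}

\subsection{Definition of $D_\tau$, $\widehat D_\tau$, and proof of (P1)}
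Let $n$ and $q$ be the dimension and the codimension of $\F$, and let $B^n_s$ be the open ball of radius $s$ about $0\in\R^n$. Choose finitely many analytic foliated charts $\varphi_i:U_i\to B^n_3\times B^q_3$, $i\in I$, such that the sets $\varphi_i^{-1}(B^n_1\times B^q_1)$ cover $M$. Put
$$
T^*=I\times B^q_3,\qquad T=I\times\overline{B^q_1}.
$$
Each $\tau=(i,y)\in T$ labels the plaque parametrized by $\iota_\tau(x)=\varphi_i^{-1}(x,y)$. Let $T_L$ be the set of those $\tau\in T$ whose plaque lies in $L$. For radii $s_i\in(1,\frac32)$, which will be chosen below, we define
$$
D_\tau=\iota_\tau\big(\overline{B^n_{s_i}}\big),\qquad
\widehat D_\tau=\iota_\tau\big(\overline{B^n_2}\big),\qquad
S_\tau=\iota_\tau\big(\partial B^n_{s_i}\big).
$$
We call $S_\tau$ a \emph{wall}. It is the boundary of $D_\tau$ in its leaf.

On $\overline{B^n_{5/2}}$ the metrics $\iota_\tau^*g$, $\tau\in T$, are uniformly equivalent to the Euclidean metric. This gives (P1). Since distinct plaques of one chart are disjoint, it also shows that the sets $\widehat D_\tau$ with the same $i$ are uniformly separated in every leaf. Hence, in every leaf, the family of all $\widehat D_\tau$ is locally finite and countable.

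On the punctured plaque of $\tau$ let $\beta_\tau(\iota_\tau(x))=|x|$. If the punctured plaques of a finite set $J\subset T_L$ have a common point, their chart indices $i(\tau)$ are distinct. There are countably many such $J$. By Sard's theorem we can fix the radii so that, for each of them, $(s_{i(\tau)})_{\tau\in J}$ is a regular value of $(\beta_\tau)_{\tau\in J}$. Then
\begin{equation}\label{gen}
\text{for every $x\in L$, the covectors $d\beta_\tau(x)$ with $x\in S_\tau$ are linearly independent.}
\end{equation}

\subsection{Definition of $C_\tau$ and proof of (P2)}
We define $C_\tau$ for all $\tau\in T$, and not only for $\tau\in T_L$. For a polygon $p$ in any leaf, let $J(p)=\{\tau\in T:\pi(p)\in S_\tau\}$. We call $p$ \emph{blocked} if the covectors $d(\beta_\tau\circ\pi)(p)$, $\tau\in J(p)$, are linearly independent and $dE(p)$ lies in their span. Set
$$
C_\tau=\{E(p)\ :\ p\text{ is blocked},\ \tau\in J(p)\}\cap[a,b].
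$$

To prove (P2), let $p\in\mathcal N\cap\{E=c\}$. We construct a vector field $X$ with $dE(X)=-1$ on a neighbourhood of $p$. By local finiteness we may take this neighbourhood disjoint from $\pi^{-1}(S_\tau)$ for all $\tau\notin J(p)$.

If $p$ is not blocked, then by \eqref{gen} the functions $E$ and $\beta_\tau\circ\pi$, $\tau\in J(p)$, are part of a coordinate system near $p$. We take $X=-\partial/\partial E$, which is tangent to every hypersurface $\pi^{-1}(S_\tau)$. If $p$ is blocked, then $c\in C_\tau$ for all $\tau\in J(p)$. In this case we take any $X$ with $dE(X)=-1$, which exists because $dE(p)\neq0$.

In both cases $X$ is tangent to $\pi^{-1}(S_\tau)$ whenever $c\notin C_\tau$. We patch finitely many of these fields by compactly supported cut-off functions whose sum is $1$ near $\mathcal N\cap\{E=c\}$, and we call the result $X_c$. If $c\notin C_\tau$, its flow preserves the closed hypersurface $\pi^{-1}(S_\tau)$, and hence the region $\pi^{-1}(D_\tau)$ bounded by it. This proves (P2).

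In what follows, ``definable'' has the meaning recalled in Appendix A.

\begin{lemma}\label{def}
There are definable functions $h_1,\dots,h_\mu:T^*\to\R$ such that
$$
C_\tau\subset\{h_1(\tau),\dots,h_\mu(\tau)\}\qquad\text{for all }\tau\in T .
$$
\end{lemma}

\begin{proof}
The polygons of all the leaves with $E\leq b$ correspond to the tuples $(v_0,\dots,v_{m-1})\in(T\F)^m$ such that $m\sum|v_l|^2\leq b$ and $\exp v_l$ is the base point $x_{l+1}$ of $v_{l+1}$ for all $l\in\Z/m\Z$. These tuples form a compact semianalytic set. The union of the walls of chart $i$ is the compact semianalytic set
$$
\Sigma_i=\varphi_i^{-1}\big(\partial B^n_{s_i}\times\overline{B^q_1}\big).
$$
The leafwise gradient $\nu_i$ of the function $\varphi_i^{-1}(x,y)\mapsto|x|$ is analytic near $\Sigma_i$. By \eqref{var}, a polygon is blocked exactly when $u_l=v_l$ for $l\neq0$, the vectors $\nu_i(x_0)$ with $x_0\in\Sigma_i$ are linearly independent, and $u_0-v_0$ lies in their span. These conditions are definable, so $\{(\tau,c):\tau\in T,\ c\in C_\tau\}$ is a definable set.

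For fixed $\tau$, each element of $C_\tau$ is a critical value of the restriction of $E$ to one of countably many smooth submanifolds. These are the preimages under $\pi$ of the transverse parts of the intersections of walls in the leaf of $\tau$. By Sard's theorem $C_\tau$ has measure zero. Being definable, it is finite. By (O2) its cardinality is bounded by some $\mu\geq1$ independent of $\tau$. We let $h_\lambda(\tau)$ be the $\lambda$-th smallest element of $C_\tau$, and $h_\lambda(\tau)=0$ if there is no such element or if $\tau\notin T$.
\end{proof}

\subsection{Proof of (P3)}
By (A2), $T^*$ has an analytic Riemannian metric for which the transverse changes of chart are local isometries. We write $\exp^*$ for its exponential map. The sets $\varphi_i^{-1}(\overline{B^n_2}\times\overline{B^q_1})$ are compact, so their pairwise intersections are covered by finitely many compact pieces, on each of which the transverse change of chart is given by a single isometry. We obtain a finite family of isometries $\psi:V_\psi\to\psi(V_\psi)$ between open subsets of $T^*$, and compact sets $K_\psi\subset V_\psi\cap T$ with $\psi(K_\psi)\subset T$, such that
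\begin{equation}\label{adj}
\widehat D_\tau\cap\widehat D_{\tau'}\neq\emptyset\quad\Longrightarrow\quad
\tau\in K_\psi\ \text{ and }\ \tau'=\psi(\tau)\ \text{ for some }\psi .
\end{equation}

Let $O(T)$ be the compact set of orthonormal frames $e:\R^q\to T_\tau T^*$ with $\tau\in T$. Choose $\eta_0>0$ such that, for each $e\in O(T)$, the map $v\mapsto\exp^*(ev)$ is an embedding of $B^q_{2\eta_0}$ whose image lies in $V_\psi$ whenever $e$ is based in $K_\psi$. Since isometries preserve geodesics,
\begin{equation}\label{comm}
\psi(\exp^*(ev))=\exp^*((d\psi\circ e)v)\qquad\text{if $e$ is based in $K_\psi$ and }|v|\leq\eta_0 .
\end{equation}
On the compact definable set $Z=\{1,\dots,\mu\}\times O(T)$ consider the definable family of functions
$$
\Phi(z,v)=h_\lambda(\exp^*(ev)),\qquad z=(\lambda,e)\in Z,\quad |v|\leq\eta_0 .
$$

For $0<\eta\leq\eta_0$, we call $(z_0,\dots,z_r)$, with $z_j=(\lambda_j,e_j)\in Z$, an \emph{$\eta$-descent} if the following two conditions hold:
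\begin{enumerate}
\item[(a)] for each $j<r$ there is $\psi_j$ in our finite family such that $e_j$ is based in $K_{\psi_j}$ and $e_{j+1}=d\psi_j\circ e_j$;
\item[(b)] there is $v$ with $|v|\leq\eta$ and $\Phi(z_0,v)>\dots>\Phi(z_r,v)$.
\end{enumerate}

\medskip
\noindent\textbf{Step 1.} \textit{If $\eta\leq\eta_0/2$, a limit of $\eta$-descents of the same length is a $2\eta$-descent.}

Let $(z_0^\nu,\dots,z_r^\nu)\to(z_0,\dots,z_r)$, and let $v^\nu$ be the vectors given by (b). After passing to a subsequence, the labels $\lambda_j$ and the isometries $\psi_j$ do not depend on $\nu$. Then (a) holds for the limit with the same $\psi_j$. For large $\nu$ there is $v$ with $|v|<2\eta$ and
$$
\exp^*(e_0^\nu v^\nu)=\exp^*(e_0v).
$$
We apply $\psi_0,\psi_1,\dots$ in turn and use \eqref{comm} on both sides. This gives $\exp^*(e_j^\nu v^\nu)=\exp^*(e_jv)$ for all $j\leq r$. Hence $\Phi(z_j,v)=\Phi(z_j^\nu,v^\nu)$, and (b) follows.

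\medskip
Let $\mathcal X$ be the set of sequences $(z_j)_{j\geq0}$ in $Z$ all of whose initial segments are $\eta$-descents for every $\eta\in(0,\eta_0]$. By Step 1 it is closed in the product topology, hence compact. The shift $(z_j)\mapsto(z_{j+1})$ maps $\mathcal X$ continuously into itself.

\medskip
\noindent\textbf{Step 2.} \textit{If (P3) fails, then $\mathcal X\neq\emptyset$.}

Take a chain $(\tau_j,c_j)_{0\leq j\leq\ell}$ as in (P3). By Lemma \ref{def} we can write $c_j=h_{\lambda_j}(\tau_j)$. Choose a frame $e_0$ at $\tau_0$ and transport it along the chain by the isometries of \eqref{adj}. The resulting sequence satisfies (a), and it satisfies (b) with $v=0$. If $\ell$ can be arbitrarily large, a diagonal subsequence of these finite sequences converges term by term. By Step 1 the limit belongs to $\mathcal X$.

\medskip
\noindent\textbf{Step 3.} \textit{The set $\mathcal X$ is empty.}

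A continuous self-map of a non-empty compact metric space has a recurrent point, by Birkhoff's theorem \cite[Theorem 1.1]{Fu}. So if $\mathcal X\neq\emptyset$, there are $(z_j)\in\mathcal X$ and integers $r_\nu\geq1$ such that $z_{j+r_\nu}\to z_j$ for every $j$. By (b) the points $z_j$ are pairwise distinct. Therefore the set $\{z_j:j\geq0\}$ has no isolated point. Lemma \ref{key} then provides an $r$ for which (b) is impossible. This contradiction completes the proof of (P3).

\subsection{Proof of Theorem \ref{th1}}
By Whitehead's theorem a non-contractible leaf has a non-trivial class $\alpha$ for some $k\geq1$. Given such a class, we may assume that $\e<\rho$, so that $\e<w(\alpha)$ by Lemma \ref{poly}(i). Set
\begin{equation}\label{ab}
a=(w(\alpha)-\e)^2,\qquad b=(w(\alpha)+\e)^2,
\end{equation}
and choose $m\geq3$ with $m\rho^2>b$. There is an admissible $f\in\alpha$ with $\En(f)\leq b$. Proposition \ref{mm} and \eqref{var} give the required geodesic. \qed

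\subsection{Proof of Theorem \ref{th2}}
We keep $a$, $b$ and $m$ as in \eqref{ab}. Since the constant $R$ in Proposition \ref{mm} depends neither on the class nor on the map, it suffices to place a suitable copy of $f$ near every point of $L$.

We use the following standard facts on Riemannian foliations of closed manifolds \cite{Re,Mo}. Every leaf contained in $\overline L$ is dense in $\overline L$. There is a bundle-like metric on $M$, that is, a metric for which $\F$ is locally given by Riemannian submersions. Let $\Exp$ be its exponential map on the bundle normal to $\F$. Along each leaf this bundle has a flat metric connection, whose parallel transport is the linear holonomy. If $\xi$ is a parallel normal field along a curve in a leaf, then $\Exp\xi$ is again a curve in a leaf, and
$$
\xi'=-\frac{d}{dt}\Big|_{t=1}\Exp(t\xi)
$$
is a parallel normal field along it. The field $\xi'$ has the same norm as $\xi$, and $\Exp\xi'$ is the original curve.

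Write $w=w(\alpha)$. Fix an admissible $f\in\alpha$ and a number $\kappa>1$ such that
$$
\kappa^2\En(f)\leq b,\qquad w^2>\kappa^2a .
$$
By compactness there is $\eta>0$ such that, if $|\xi|<\eta$, the passage from a curve to $\Exp\xi$ multiplies its $g$-speed by at most $\kappa$. Fix $\zeta\in S^k$. We also take $\eta$ so small that the normal vectors at $f(\zeta)$ of norm less than $\eta$ are mapped by $\Exp$ onto a disc $P$ transverse to $\F$.

Every leaf in $\overline L$ meets $P$. A leafwise path from a point of $\overline L$ to $P$ persists, with bounded length, for all nearby initial points. Since $\overline L$ is compact, there is $R_1$ such that every point of $L$ is within distance $R_1$ of $L\cap P$.

Let $x\in L$, and choose a normal vector $\xi_0$ at $f(\zeta)$ with $|\xi_0|<\eta$, $\Exp\xi_0\in L$ and $d(x,\Exp\xi_0)\leq R_1$. By the hypothesis of the theorem, $\xi_0$ extends to a parallel field $\xi$ along $f$. Then $f'=\Exp\xi$ is an admissible map into $L$, and $\En(f')\leq\kappa^2\En(f)\leq b$.

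The diameter of $f'(S^k)$ is bounded by a constant $R_2$ independent of $x$. Indeed, cover $S^k$ by finitely many connected open sets, each of which is mapped by $f$ into a ball of radius $\rho$. Such a ball is simply connected, so on each of these sets $\xi$ comes from a parallel field on the ball. The image of the set under $f'$ therefore has diameter at most $2\kappa\rho$.

Let $\alpha'$ be the class of $f'$, and let $f''\in\alpha'$ be admissible. Since the connection is flat, $\xi'$ extends to a parallel field along a homotopy from $f'$ to $f''$. Applying $\Exp$, we obtain a homotopy in $L$ from $f$ to an admissible map whose energy is at most $\kappa^2\En(f'')$. Hence
$$
w(\alpha')^2\geq w^2/\kappa^2>a .
$$
Proposition \ref{mm}, applied to $\alpha'$ and $f'$, gives a closed geodesic with length in $[w-\e,w+\e]$. It lies in the ball about $x$ of radius $R_0=R_1+R_2+R+w+\e$. Finally, a non-compact complete manifold contains infinitely many disjoint balls of radius $R_0$. \qed

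\appendix

\section{Some properties of subanalytic sets}

We call a subset of a Euclidean space \emph{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. A map is definable if its graph is. Analytic manifolds are regarded as analytically embedded in Euclidean spaces. We write $\fr A=\overline A\setminus A$. For the first two facts below see \cite{vdD,DM}.
\begin{enumerate}
\item[(O1)] Compact semianalytic sets, and restrictions of analytic maps to them, are definable. So is every set obtained from definable sets and polynomial inequalities by a first-order formula. A definable subset of $\R$ is a finite union of points and intervals.
\item[(O2)] A definable set is a finite disjoint union of definable cells, and a cell of dimension $s$ is homeomorphic to $\R^s$. If $A\neq\emptyset$ is definable, then $\dim\fr A<\dim A=\dim\overline A$. The finite members of a definable family have bounded cardinality.
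\item[(O3)] Consider a definable family of non-empty compact subsets of a fixed ball, all of dimension less than $s$. Every Hausdorff limit $B$ of a sequence of its members is definable, and $\dim B<s$.
\end{enumerate}
The definability in (O3) follows from the theorem of Marker and Steinhorn \cite{MS}, and Lion and Speissegger \cite{LS} gave a geometric proof. The dimension bound can be seen as follows. By \cite[Section 1]{Ze}, $B$ is the limit as $t\to0$ of the fibres $W_t$ of a definable set $W\subset\R^p\times(0,1)$, all of which belong to the family. Then $\dim W\leq s$ and $B\times\{0\}\subset\fr W$.

The next lemma says that a definable family of functions cannot put a recurrent sequence in decreasing order. No continuity is assumed.

\begin{lemma}\label{key}
Let $Z\subset\R^p$ be compact and definable, let $V$ be definable, and let $\Phi:Z\times V\to\R$ be definable. Let $z_0,z_1,\dots$ be distinct points of $Z$ such that $\mathcal O=\{z_j:j\geq0\}$ has no isolated point. Then there is $r$ such that no $v\in V$ satisfies
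\begin{equation}\label{order}
\Phi(z_0,v)>\Phi(z_1,v)>\dots>\Phi(z_r,v).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{order} has a solution for every $r$. Among the definable subsets of $Z$ which contain a non-empty relatively open subset of $\mathcal O$, choose one, $A$, of least dimension $s$. Let $\mathcal O_0\subset A$ be such a relatively open subset. It is infinite, so $s\geq1$.

Decompose $A$ into cells, and let $A'$ be the closure of the union of the cells of dimension less than $s$ and of the frontiers of all the cells. Then $A'\subset Z$ and $\dim A'<s$, so some point of $\mathcal O_0$ is not in $A'$. This point belongs to a cell $D$ of dimension $s$, and it is not in the closure of any other cell. Hence $D$ contains a non-empty relatively open subset $\mathcal O_1$ of $\mathcal O$.

For $v\in V$ and $c\in\R$ put
$$
Y_{v,c}=\{z\in D:\Phi(z,v)>c\},\qquad
B_{v,c}=\overline{Y_{v,c}}\cap\overline{D\setminus Y_{v,c}} .
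$$
The sets $B_{v,c}$ form a definable family of compact subsets of $Z$. Each of them is contained in $\fr Y_{v,c}\cup\fr(D\setminus Y_{v,c})$, and so has dimension less than $s$.

Let $r\geq1$. Every point of $\mathcal O_1$ is a limit of points $z_j\in\mathcal O_1$ with $j>r$, and $D$ is locally path connected. We can therefore find $r'>r$ with the following property: each $z_i\in\mathcal O_1$ with $i\leq r$ is joined to some $z_j$ with $r<j\leq r'$ by a path in $D$ of diameter less than $1/r$. Let $v$ solve \eqref{order} for $r'$, and set
$$
c=\Phi(z_{r+1},v),\qquad B_r=B_{v,c}.
$$
Each of these paths starts in $Y_{v,c}$ and ends in $D\setminus Y_{v,c}$, so it meets $B_r$. Thus $B_r$ is non-empty for large $r$, and
$$
\dist(z_i,B_r)<1/r\qquad\text{for all }z_i\in\mathcal O_1\text{ with }i\leq r .
$$
A subsequence of $(B_r)$ converges in the Hausdorff metric to a compact set $B\subset Z$, and the last inequality gives $\mathcal O_1\subset B$. By (O3), $B$ is definable and $\dim B<s$. This contradicts the choice of $A$.
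\end{proof}

\end{document}
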